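\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\N}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\del}{\partial}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\IP}[1]{\left<#1\right>}
\newcommand{\bal}{\boldsymbol{\alpha}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Compact pluriclosed solitons]{Compact pluriclosed solitons and Bismut-Hermitian-Einstein geometry}
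\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that in all dimensions every compact steady pluriclosed soliton comes from a Bismut-Hermitian-Einstein (BHE) metric. A non-K\"ahler soliton is the reduction of a BHE metric on the product of its unit canonical bundle with a circle. It is an $A$-deformation of a BHE metric on the manifold itself exactly when the real first Chern class vanishes. The same holds for generalized K\"ahler-Ricci solitons. In complex dimension three we show that every non-K\"ahler soliton has a Bismut-parallel vector field, and is locally determined by a K\"ahler surface solving one scalar equation, together with its symmetries.
\end{abstract}

\maketitle

\section{Introduction}

Steady pluriclosed solitons are the fixed points of pluriclosed flow \cite{ST} modulo diffeomorphisms, and hence candidates for canonical metrics on non-K\"ahler complex manifolds. A Hermitian structure $(g,J)$ is \emph{pluriclosed} if its torsion $H=-d^c\omega$ is closed. It is a \emph{steady soliton} if, for some function $f$,
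\begin{equation}\label{e:soliton}
\Rc^{+}+\N^+df=0,\qquad \N^{\pm}=\N\pm\tfrac12g^{-1}H .
\end{equation}
Here $\N^+$ is the Bismut connection and $\Rc^+$ is its Ricci tensor. The structure is \emph{Bismut-Hermitian-Einstein} (BHE) if the Ricci form $\rho$ of $\N^+$ vanishes. A compact BHE manifold is a steady soliton (\cite{GFJS}, \cite[Proposition 2.6]{ABLS}). The converse holds for compact K\"ahler metrics, but fails in general. The only compact non-K\"ahler BHE surfaces are the standard Hopf surfaces \cite{GI}, whereas Streets \cite{St1} found solitons on all diagonal Hopf surfaces.

Solitons on surfaces are now well understood \cite{St1,SU1,ASU,ZZ}. In higher dimensions BHE metrics have a structure theory and a growing list of examples \cite{GFJS,ABLS,ALL,St2}. For general solitons one has a holomorphic Killing field \cite{SU2} and invariance under T-duality \cite{Cus}, but we know of no structure theorem. Apostolov, Barbaro, Lee and Streets pose the classification of pluriclosed and generalized K\"ahler-Ricci solitons in complex dimension three as a problem \cite[Remark 1.3(6)]{ABLS}. We reduce this problem to the BHE case, in every dimension.

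The starting point is an idea of Apostolov, Barbaro, Streets and Ustinovskiy \cite{ABSU}. They obtain noncompact toric generalized K\"ahler-Ricci solitons from K\"ahler-Ricci solitons by Boulanger's $A$-deformation \cite{Bou}, which alters the torus directions by a constant bivector. The equation on the orbit space and the weighted volume do not change, and the weighted scalar curvature is a pairing of two constant vectors. We use this mechanism on compact manifolds, with the soliton's own Killing field in place of a toric action. The pairing then has a definite sign, and this lets us deform $\rho$ to zero.

\subsection{Steady pluriclosed solitons and BHE metrics}

An \emph{admissible space} is a sum $W=W_+\oplus W_-$, where $W_\pm$ is a space of commuting $\N^\pm$-parallel vector fields, and $W_+$ is $J$-invariant and consists of holomorphic fields. It carries the constant quadratic form $g\oplus(-g)$. Each $A\in\Lambda^2W\cong\mathfrak{so}(W)$ defines a new pluriclosed structure on the same manifold, the \emph{$A$-deformation} (Definition \ref{d:A}). If $W$ has signature $(2,2)$ and a null plane in $W$ generates a free torus action, the quotient inherits a pluriclosed structure, the \emph{reduction} (Definition \ref{d:red}).

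\begin{thm}\label{t:lift}
Let $(M,g,J,f)$ be a compact non-K\"ahler steady pluriclosed soliton, and let $P$ be the unit circle bundle of $K_M^{-1}$. Then $\til M=P\times S^1$ carries a BHE structure such that
\begin{enumerate}
\item its torsion represents the pullback of $[H]$,
\item the $T^2$-action on the fibres of $\til M\to M$ is generated by a null plane in an admissible space of signature $(2,2)$,
\item the reduction by this plane is $(M,g,J,f)$.
\end{enumerate}
Conversely, every reduction of a compact BHE manifold is a steady pluriclosed soliton.
\end{thm}

The two extra dimensions can be dispensed with exactly when the obvious obstruction vanishes.

\begin{thm}\label{t:deform}
A compact steady pluriclosed soliton $(M,g,J,f)$ is an $A$-deformation of a BHE structure on $M$ if and only if $c_1(M,J)=0$ in $H^2(M,\R)$. Conversely, every $A$-deformation of a compact BHE structure is a steady pluriclosed soliton.
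\end{thm}

Thus a closed manifold carries a steady pluriclosed soliton with $c_1=0$ and a given torsion class if and only if it carries a BHE structure in that class. The two complex structures differ in general. Solitons with $c_1\ne0$ do exist (Example \ref{ex:c1}), so both theorems are needed.

For the proofs we attach to $(g,J,f)$ a local section $c$ of $TM\oplus T^*M$. The soliton equation says that $c$ is an infinitesimal symmetry, and $\rho$ vanishes when $c$ lies in the graph of $g$. An $A$-deformation moves this graph and leaves $c$ fixed. We show that the relevant squared norm of $c$ is a positive multiple of $\int|H|^2e^{-f}dV_g$, so that the graph can be moved to contain $c$.

A \emph{generalized K\"ahler-Ricci soliton} (GKRS) is a steady pluriclosed soliton with a second orthogonal complex structure $I$, whose torsion is $-H$. Here we also require $W_-$ to be $I$-invariant and to consist of $I$-holomorphic fields. Both Ricci forms can then be removed at once.

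\begin{thm}\label{t:GK}
Let $(M,g,I,J,f)$ be a compact GKRS with $H\ne0$.
\begin{enumerate}
\item It is the reduction of a generalized K\"ahler structure with $\rho_I=\rho_J=0$ on the fibre product $P_J\times_MP_I$ of the two unit anticanonical bundles.
\item It is an $A$-deformation of a generalized K\"ahler structure on $M$ with $\rho_I=\rho_J=0$ if and only if $c_1(M,I)=c_1(M,J)=0$ in $H^2(M,\R)$.
\end{enumerate}
\end{thm}

\subsection{Solitons in complex dimension three}

The formula for the norm of $c$ also yields obstructions in every dimension, with no hypothesis on $c_1$.

\begin{cor}\label{c:top}
On a compact non-K\"ahler steady pluriclosed soliton the Euler characteristic, all Chern numbers containing the factor $c_1$, and all plurigenera vanish.
\end{cor}

For threefolds these obstructions force a parallel vector field to exist. This allows us to return from $\til M$ to dimension three along a different null plane.

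\begin{thm}\label{t:three}
Let $(M,g,J,f)$ be a compact non-K\"ahler steady pluriclosed soliton of complex dimension three. Then all Chern numbers of $M$ vanish, and $M$ has a nonzero $\N^+$-parallel holomorphic vector field. In particular the Bismut holonomy lies in $U(2)$.

Furthermore, near each point $M$ is T-dual (Definition \ref{d:red}) to a BHE threefold. After scaling, this threefold is the one associated in \cite[Theorem 1.1]{ABLS} to a local K\"ahler surface $(S,\omega_S)$ and a closed primitive $(1,1)$-form $\gamma$ satisfying
\begin{equation}\label{e:PDE}
\tfrac12\,dd^cR_S\wedge\omega_S=\gamma\wedge\gamma+\rho_S\wedge\rho_S,\qquad R_S>0,
\end{equation}
where $R_S$ and $\rho_S$ are the scalar curvature and Ricci form.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item These results describe solitons in terms of BHE manifolds and their parallel fields. They do not classify compact BHE manifolds, and we do not solve \eqref{e:PDE}. They do show that topological restrictions on BHE manifolds, such as those of \cite{St2}, apply to all solitons with $c_1=0$.
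\item The two operations are not new. Deformations by parallel fields are the current--current deformations of Hassan--Sen \cite{HS}. Ro\v{c}ek and Verlinde \cite{RV} wrote a sigma model with an isometry as a quotient of a model with chiral currents. Reduction of Courant algebroids and of pluriclosed structures is developed in \cite{BCG,Cav}, and the behavior of the field equations under T-duality in \cite{GF,Cus}. What we add is that the soliton field is always an available isometry, that the circle bundle it requires is the canonical one, and that the result can always be made BHE.
\end{enumerate}
\end{rmk}

\section{Local theory of pluriclosed solitons}\label{s:local}

In this section we first rewrite the soliton equation in terms of one section of $TM\oplus T^*M$. We then show that this section is unchanged by $A$-deformations and descends under reduction.

\subsection{Definitions and a priori symmetries}

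Manifolds are connected. Let $(M,g,J)$ be pluriclosed of complex dimension $n$. We put $\omega=g(J\cdot,\cdot)$, $dd^c=2\ii\del\bar\del$, and $J\beta=-\beta\circ J$ for one-forms. Let $\{e_j,Je_j\}_{j=1}^n$ be an orthonormal frame and $\zeta_j=(e_j-\ii Je_j)/\sqrt2$. The trace of a two-form is
\[
\Lambda\eta=\sum_j\eta(e_j,Je_j)=-\ii\sum_j\eta(\zeta_j,\bar\zeta_j),
\]
and the Lee form $\theta$ satisfies $\Lambda(\iota_YH)=\theta(JY)$. We regard $\N^\pm Y$ as the bilinear form $(Z,U)\mapsto g(\N^\pm_ZY,U)$. Then
\begin{equation}\label{e:basic}
2\N^\pm Y=L_Yg+dY^\flat\mp\iota_YH,\qquad L_YZ=\N^+_YZ-\N^-_ZY .
\end{equation}
It follows that a Killing field $Y$ is holomorphic if and only if $\N^-Y$ has type $(1,1)$. Also, a $\N^-$-parallel field preserves every $\N^+$-parallel tensor, and vice versa.

A local unit section $s$ of $K_M^{-1}$ defines a real one-form $a_s$ by $\N^+s=\ii a_s\otimes s$. The Bismut-Ricci form is $\rho=-da_s\in2\pi c_1$. Write $\rho^C$ for the Chern-Ricci form and $R^\pm$ for the curvature of $\N^\pm$. We use four standard identities for pluriclosed metrics (\cite{AI,IP}, \cite[Chapters 3 and 8]{GFS}):
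\begin{gather}
\rho(Y,Z)=-\Rc^+(Y,JZ)-(\N^+_Y\theta)(JZ),\qquad \rho=\rho^C+dJ\theta,\label{e:rho}\\
|\theta|^2+d^*\theta=\tfrac16|H|^2,\qquad R^+(Y,Z,U,V)=R^-(U,V,Y,Z).\label{e:pair}
\end{gather}
Given a function $f$, we set
\[
\mu=e^{-f}dV_g,\qquad X=\tfrac12J(\theta^\sharp-\N f),
\]
and write $\divg_\mu Y=\divg Y-df(Y)$. The next lemma is known (cf. \cite[Proposition 4.1]{SU2}, \cite[\S2.2]{ABLS}).

\begin{lemma}\label{l:X}
The data $(g,J,f)$ is a steady soliton if and only if $2\N^+X=\rho$, that is,
\begin{equation}\label{e:X}
L_Xg=0,\qquad dX^\flat-\iota_XH=\rho .
\end{equation}
In this case $2\N^-X=-\rho^C-dd^cf$, and $X$ preserves $g$, $J$ and $H$. If $M$ is also compact, every Killing field preserving $H$ preserves $f$.
\end{lemma}

\begin{proof}
By \eqref{e:rho} we have $2\N^+X(Y,Z)=\rho(Y,Z)+(\Rc^++\N^+df)(Y,JZ)$, which gives the equivalence. For a soliton, $2\N^-X=2dX^\flat-\rho=-\rho^C-dd^cf$. This has type $(1,1)$, so $X$ is holomorphic, and $L_XH=d\iota_XH=0$ by \eqref{e:X}. Finally, two potentials for the same $(g,H)$ differ by a function with zero Hessian, which is constant if $M$ is compact.
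\end{proof}

\subsection{The canonical section}

Let $E=TM\oplus T^*M$, with projection $\pi:E\to TM$ and
\[
\IP{Y+\alpha,Z+\beta}=\tfrac12(\alpha(Z)+\beta(Y)),\quad
[Y+\alpha,Z+\beta]=[Y,Z]+L_Y\beta-\iota_Zd\alpha+\iota_Z\iota_YH .
\]
The operator $[x,\cdot]$ preserves the pairing, and $[x,y]+[y,x]=2d\IP{x,y}$. We say that $x$ \emph{preserves} a structure on $E$ if $[x,\cdot]$ does. Put $Y^\pm=Y\pm Y^\flat$. Expanding the bracket gives
\begin{equation}\label{e:bracket}
\begin{split}
\IP{[Y^-,Z^+],U^+}&=g(\N^+_YZ,U),\\
\IP{[Y^+,Z^+],U^+}&=g(\N^+_YZ,U)-g(\N^+_ZY,U)+g(\N^+_UY,Z)-H(Y,Z,U).
\end{split}
\end{equation}

We recall the usual dictionary \cite{Gua,GFS}. Start from any closed three-form $H$. Let $C_+\subset E$ be a maximal positive subbundle with an orthogonal complex structure $J$, and let $\ell\subset C_+\otimes\C$ be the $\ii$-eigenbundle. Then $C_+$ is the graph of $g+b$, with $g$ a metric and $b$ a two-form. The isometry $Y+\alpha\mapsto Y+\alpha-\iota_Yb$ carries $C_+$ to the graph of $g$, and the bracket of $H$ to that of $H+db$. By \eqref{e:bracket}, $\ell$ is involutive if and only if $(g,J)$ is pluriclosed with torsion $H+db$. We make these identifications silently, and extend $J$ by zero on $C_-=C_+^\perp$.

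When $b=0$, a section $Y+\beta$ preserves $C_+$ if and only if $L_Yg=0$ and $d\beta=\iota_YH$. It then acts as $L_Y$. In particular $Y^\pm$ preserves $C_+$ if and only if $\N^\pm Y=0$.

\begin{defn}
Let $s$ be a local unit section of $K_M^{-1}\cong\det\ell$. The \emph{canonical section} of $(g,J,f)$ with respect to $s$ is
\[
c_s=X^++a_s=X+\alpha_s,\qquad \alpha_s=X^\flat+a_s .
\]
\end{defn}

Replacing $s$ by $e^{\ii\chi}s$ adds $d\chi$ to $c_s$, and does not change $[c_s,\cdot]$. Equation \eqref{e:X} says that $X$ is Killing and $d\alpha_s=\iota_XH$. Therefore:
\begin{itemize}
\item $(g,J,f)$ is a steady soliton if and only if $c_s$ preserves $C_+$;
\item $c_s$ takes values in $C_+$ if and only if $a_s=0$, and in that case $\rho=0$.
\end{itemize}
The next formula expresses $c_s$ through the bracket and the measure $\mu$.

\begin{lemma}\label{l:formula}
Let $\epsilon_1,\dots,\epsilon_n$ be a unitary frame of $\ell$ with determinant $s$. For every section $x$ of $E$,
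\begin{equation}\label{e:formula}
2\IP{c_s,x}=-\ii\sum_j\IP{[x,\epsilon_j],\bar\epsilon_j}-\divg_\mu\pi(Jx).
\end{equation}
\end{lemma}

\begin{proof}
Write $\epsilon_j=\zeta_j^+$. For $x=Y^-$ both sides equal $a_s(Y)$, by \eqref{e:bracket}. For $x=Y^+$, note that
\[
\divg(JY)=\ii\sum_j\big(g(\N^+_{\zeta_j}Y,\bar\zeta_j)-g(\N^+_{\bar\zeta_j}Y,\zeta_j)\big).
\]
So \eqref{e:bracket} gives $-\ii\sum_j\IP{[Y^+,\epsilon_j],\bar\epsilon_j}=a_s(Y)+\divg(JY)-\theta(JY)$. The right side of \eqref{e:formula} is then $a_s(Y)-(\theta-df)(JY)=a_s(Y)+2g(X,Y)$, as claimed.
\end{proof}

\subsection{\texorpdfstring{$A$}{A}-deformations and reductions}

Let $W$ be a finite-dimensional space of sections of $E$ with $[W,W]=0$. The pairing is then constant on $W$, and we assume that it is nondegenerate. Thus $E=E_0\oplus W$ with $E_0=W^\perp$, and $W$ preserves $E_0$. Suppose we are given \emph{horizontal data}, all preserved by $W$: a maximal positive subbundle $C^0_+\subset E_0$, an orthogonal complex structure $J_0$ on it with eigenbundle $\ell_0$, and a smooth positive measure $\mu$.

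\begin{lemma}\label{l:split}
Let $W_+\subset W$ be a maximal positive subspace with an orthogonal complex structure $J_W$. Put $(C_+,J)=(C_+^0\oplus W_+,J_0\oplus J_W)$.
\begin{enumerate}
\item Brackets of sections of $\ell_0$ are orthogonal to $W$, and $\ell$ is involutive if and only if $\ell_0$ is.
\item Assume this holds, and define $f$ by $\mu=e^{-f}dV_g$. Let $s$ be the product of a local unit section $s_0$ of $\det\ell_0$ with a constant. Then $c_s$ does not depend on $(W_+,J_W)$, and
\begin{equation}\label{e:charge}
[w,s_0]=2\ii\IP{c_s,w}s_0\qquad\text{for all }w\in W .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\in\Gamma(\ell_0)$ and $w\in W$ we have $\IP{[x,y],w}=-\IP{y,[x,w]}=\IP{y,[w,x]}$. This vanishes because $\ell_0$ is isotropic and $W$-invariant. Involutivity of an isotropic subbundle is a tensorial condition. So we may test it on sections of $\ell_0$ and constant elements of $W\otimes\C$, and (1) follows.

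For (2), use in \eqref{e:formula} a frame of $\ell_0$ together with constant vectors $\epsilon'\in W\otimes\C$. If $x\in\Gamma(E_0)$, then $\IP{[x,\epsilon'],\bar\epsilon'}=-\IP{[\epsilon',x],\bar\epsilon'}=0$ and $Jx=J_0x$. If $x=w\in W$, then $[w,\epsilon']=0$, and the divergence term vanishes since $Jw\in W$ preserves $\mu$. In both cases only the horizontal data remain, and the second case is \eqref{e:charge}.
\end{proof}

We embed an admissible space $W=W_+\oplus W_-$ in $\Gamma(E)$ by $(U,Z)\mapsto U^++Z^-$. These sections act by Lie derivatives, commute, and preserve $C_+$ and $J$. On a compact soliton they also preserve $\mu$, by Lemma \ref{l:X}. So we are in the setting of Lemma \ref{l:split}, with $C_+^0=C_+\cap W^\perp$. Conversely, in Lemma \ref{l:split} the space $W$ is admissible for each of the pluriclosed structures produced.

\begin{defn}\label{d:A}
For $A\in\mathfrak{so}(W)$, the \emph{$A$-deformation} is obtained by keeping the horizontal data and replacing $(W_+,J_W)$ by its image under $e^A$.
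\end{defn}

It is pluriclosed, with the same torsion class and the same Chern classes, and its $(-A)$-deformation is the original structure. Every maximal positive subspace of $W$ has the form $e^AW_+$.

\begin{prop}\label{p:Asoliton}
An $A$-deformation of a compact steady soliton is a steady soliton, with the same measure $\mu$ and the same canonical section.
\end{prop}

\begin{proof}
The canonical section is unchanged by Lemma \ref{l:split}, and acts as $L_X$. The vector fields in $W$ preserve $g$, $J$ and $f$, so they commute with $X$. Hence $c_s$ annihilates $W$ and preserves $C_+^0$. It therefore preserves $C_+^0\oplus e^AW_+$.
\end{proof}

Next let $p:\til M\to M$ be a principal $T^2$-bundle, and twist $\til E=T\til M\oplus T^*\til M$ by $p^*H$. The fundamental vector fields span a null plane $N\subset\Gamma(\til E)$, and $N^\perp=T\til M\oplus p^*T^*M$. The projection $q:N^\perp\to p^*E$ has kernel $N$ and preserves the pairing. It also preserves brackets of $T^2$-invariant sections.

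Let $W\supset N$ be as above, of signature $(2,2)$. Then $q:E_0\to p^*E$ is an isometry. So horizontal data $(C_+^0,J_0,\til\mu)$ descend to data $(C_+,J,\mu)$ on $M$, where $\til\mu$ is the product of $\mu$ with Haar measure. Choose any $(W_+,J_W)$, and mark the resulting objects on $\til M$ with a tilde.

\begin{lemma}\label{l:reduce}
The structure on $\til M$ is pluriclosed if and only if the structure on $M$ is. In that case:
\begin{enumerate}
\item If $s_0$ is the pullback of a local unit section $s$ of $\det\ell$, then $\til c_{s_0}$ is an invariant section of $N^\perp$ and $q(\til c_{s_0})=c_s$.
\item If $\til M$ is a steady soliton with measure $\til\mu$, then $M$ is one with measure $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{l:split}(1), applied to invariant sections of $\ell_0$. Since $s_0$ is invariant, so is $\til c_{s_0}$, and $\til c_{s_0}\perp N$ by \eqref{e:charge}. For an invariant section $x$ of $E_0$, each term on the right of \eqref{e:formula} descends to the corresponding term for $q(x)$. So $\IP{\til c_{s_0},x}=\IP{c_s,q(x)}$, which proves (1).

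For (2), let $x$ be an invariant section of $C_+^0$. Then $[\til c_{s_0},x]$ lies in $\til C_+\cap N^\perp=C_+^0$. Applying $q$ shows that $c_s$ preserves $C_+$.
\end{proof}

Suppose now that $\til M$ is any compact soliton, with torsion $\til H$ and an admissible space $W$ of signature $(2,2)$. Let $N=\spn\{Y_1+\beta_1,Y_2+\beta_2\}\subset W$ be a null plane, such that $Y_1,Y_2$ generate a free $T^2$-action. The matrix $\beta_i(Y_j)$ is constant and skew. Using a connection we can thus find an invariant two-form $b$ with $\iota_{Y_i}b=\beta_i$. The isometry $Y+\alpha\mapsto Y+\alpha-\iota_Yb$ carries $N$ to $\spn\{Y_1,Y_2\}$, and the new three-form $\til H+db$ is basic. So Lemma \ref{l:reduce} applies.

\begin{defn}\label{d:red}
The resulting structure on $\til M/T^2$ is the \emph{reduction} by $N$. If $Y_1,Y_2$ are only independent at a point, the same construction in a foliation chart gives a \emph{local reduction}. Two manifolds are \emph{T-dual} if they are local reductions, by null planes contained in one admissible space, of two structures with the same horizontal data for that space.
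\end{defn}

\section{Global theory of pluriclosed solitons}\label{s:global}

In this section $M$ is a compact steady soliton. We first compute the constant that governs the norm of the canonical section, and use it to prove Theorem \ref{t:lift}. A Bochner formula then gives Theorem \ref{t:deform}. We finish with the generalized K\"ahler case and two examples.

\subsection{The soliton constant}

Normalize $\int_M\mu=1$, and put
\[
t=\tfrac1{24}\int_M|H|^2\mu .
\]
Thus $t>0$ unless $g$ is K\"ahler. The number $4t$ is Perelman's $\lambda$-invariant of $(g,H)$. For a holomorphic Killing field $Y$, the second equation in \eqref{e:basic} gives
\begin{equation}\label{e:kappa}
L_Ys=\ii\kappa_s(Y)\,s,\qquad \kappa_s(Y)=a_s(Y)-\Lambda\N^-Y .
\end{equation}
The following identity plays the role of the formula for the weighted scalar curvature in \cite[\S3.3]{ABSU}.

\begin{prop}\label{p:t}
One has $\kappa_s(X)-\alpha_s(X)=-|X|^2-\Lambda\N^-X=t$.
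\end{prop}

\begin{proof}
The first equality is \eqref{e:kappa}. Since $X$ preserves $g$ and $\N^+$, we have $L_X\alpha_s=L_Xa_s=d(\kappa_s(X))$. Since $\iota_Xd\alpha_s=\iota_X\iota_XH=0$, we also have $L_X\alpha_s=d(\alpha_s(X))$. So the expression is constant.

Put $V=-JX=\frac12(\theta^\sharp-\N f)$. From $\N^-X=\N^+X+\iota_XH$ we get $\Lambda\N^-X=\frac12\divg V-\theta(V)$. Also $|X|^2=\frac12(\theta-df)(V)$. Integrating against $\mu$, the constant equals
\[
\tfrac12\int_M\theta(V)\,\mu=\tfrac14\int_M\big(|\theta|^2-g(\theta,df)\big)\mu=\tfrac14\int_M\big(|\theta|^2+d^*\theta\big)\mu .
\]
This is $t$, by \eqref{e:pair}.
\end{proof}

\subsection{Lifting to the canonical bundle}

A local section $s$ gives a fibre coordinate $\chi$ on $P$, in which the tautological section is $e^{\ii\chi}s$. The forms $\alpha_s+d\chi$ patch together to a connection form $\bal$ on $P$, with $d\bal=p^*\iota_XH$. A holomorphic Killing field $Y$ has a natural lift $\til Y$ to $P$, which preserves the tautological section. This means $\til Y\chi=-\kappa_s(Y)$, so
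\begin{equation}\label{e:liftY}
\bal(\til Y)=\alpha_s(Y)-\kappa_s(Y).
\end{equation}
If $Y$ preserves $f$, then $\til Y$ preserves $\bal$.

\begin{proof}[\bf Proof of Theorem \ref{t:lift}]
Let $\psi$ be the coordinate on the circle factor of $\til M=P\times S^1$, and twist $\til E$ by $p^*H$. Put
\[
k=\til X+\bal,\qquad N=\spn\{\del_\chi,\del_\psi\},\qquad W=N\oplus\spn\{k,d\psi\}.
\]
Since $d\bal=\iota_{\til X}p^*H$, the section $k$ acts as $L_{\til X}$. Hence $[W,W]=0$. By \eqref{e:liftY} and Proposition \ref{p:t}, the nonzero pairings between the generators are
\[
\IP{k,k}=-t,\qquad\IP{k,\del_\chi}=\tfrac12,\qquad\IP{d\psi,\del_\psi}=\tfrac12 .
\]
So $W$ has signature $(2,2)$. Pull $(C_+,J)$ back to $E_0=W^\perp$ by $q$, and let $\til\mu$ be the product of $\mu$ with Haar measure. These data are $W$-invariant, because $X$ preserves $g$, $J$ and $f$. By Lemma \ref{l:reduce}, each choice of $(W_+,J_W)$ gives a pluriclosed structure on $\til M$ whose reduction is $M$.

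Let $\til c$ be the canonical section of $\til M$ with respect to the tautological section of $\det\ell_0\cong p^*K_M^{-1}$. By Lemma \ref{l:split} it does not depend on $(W_+,J_W)$. Locally $\til c=\til c_{s_0}+d\chi$ and $k=\til X+p^*\alpha_s+d\chi$. By Lemma \ref{l:reduce}(1), the difference $\til c-k$ is a section of $N^\perp$ killed by $q$, so it takes values in $N$. Both $k$ and $d\psi$ preserve the tautological section, so $\IP{\til c,k}=\IP{\til c,d\psi}=0$ by \eqref{e:charge}. These conditions force
\[
\til c=k+2t\,\del_\chi\in W,\qquad\IP{\til c,\til c}=t>0 .
\]

Put $z_\pm=\sqrt t\,(\del_\psi\pm d\psi)$, and choose
\[
W_+=\spn\{\til c,z_+\},\qquad J_W\til c=z_+ .
\]
The orthogonal complement in $W$ is $\spn\{k,z_-\}$. Now $\til c$ takes values in $\til C_+$, so the Bismut-Ricci form of $\til M$ vanishes. Properties (1)--(3) hold by construction.

The converse is Lemma \ref{l:reduce}(2), since a compact BHE manifold is a steady soliton.
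\end{proof}

\subsection{Solitons with vanishing first Chern class}

Write $(\cdot,\cdot)$ for the full contraction of two bilinear forms, and $B^T$ for the transpose of $B$.

\begin{lemma}\label{l:bochner}
For all vector fields $Y,Z$ on $M$,
\[
\int_M\big(\N^+Y,(\N^-Z)^T\big)\mu=\int_M(\divg_\mu Y)(\divg_\mu Z)\,\mu .
\]
\end{lemma}

\begin{proof}
In an orthonormal frame the integrand on the left is
\[
\N_aY_b\N_bZ_a-\tfrac12H_{abc}\N_a(Y_bZ_c)+\tfrac14H^2(Y,Z),\qquad H^2(Y,Z)=(\iota_YH,\iota_ZH).
\]
By the weighted Bochner formula, the first term has the same integral as $(\divg_\mu Y)(\divg_\mu Z)-(\Rc+\N^2f)(Y,Z)$. The symmetric part of \eqref{e:soliton} is $\Rc+\N^2f=\frac14H^2$, so the last term cancels. The skew part is $d^*(e^{-f}H)=0$, so the middle term integrates to zero.
\end{proof}

The next result is a geometric form of a principle from conformal field theory, that a conserved current splits into left- and right-moving parts.

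\begin{prop}\label{p:chiral}
Suppose $c_1(M,J)=0$ in $H^2(M,\R)$. Then there is a global section $c=U^++Z^-$, locally of the form $c_s$, with
\[
\N^+U=0,\qquad\N^-Z=0,\qquad\IP{c,c}=|U|^2-|Z|^2=t .
\]
Both $U$ and $Z$ are holomorphic.
\end{prop}

\begin{proof}
Write $\rho=-da$ with $a$ globally defined, and put $\alpha=X^\flat+a$. After adding an exact form to $a$ we may assume $\divg_\mu\alpha^\sharp=0$. Locally we can change the phase of $s$ so that $a_s=a$. Then $c=X+\alpha=U^++Z^-$, where $U=\frac12(X+\alpha^\sharp)$ and $Z=\frac12(X-\alpha^\sharp)$. Both fields have zero $\mu$-divergence. By \eqref{e:basic},
\[
2\N^+U+2(\N^-Z)^T=L_Xg+d\alpha-\iota_XH=0 .
\]
Lemma \ref{l:bochner} now gives $\int|\N^+U|^2\mu=0$. So $\N^+U=0$ and $\N^-Z=0$. It follows that $Z$ is holomorphic, and hence so is $U=X-Z$.

Take $x=c$ in \eqref{e:formula}. The field $\pi(Jc)=JU$ is $\N^+$-parallel, so it preserves $\mu$, and we get $2\IP{c,c}=\kappa_s(X)$. By Proposition \ref{p:t}, $\kappa_s(X)=\alpha(X)+t=\IP{c,c}+t$.
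\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:deform}]
An $A$-deformation of a compact BHE structure is a soliton by Proposition \ref{p:Asoliton}, and it has $c_1=0$.

Conversely, suppose $c_1=0$. A compact K\"ahler steady soliton is Ricci-flat, so we may assume $t>0$. With $U$ and $Z$ as in Proposition \ref{p:chiral}, the space
\[
W=\spn\{U,JU\}\oplus\spn\{Z\}
\]
is admissible and contains $c$. Since $\IP{c,c}>0$, there is $A\in\mathfrak{so}(W)$ with $c\in e^AW_+$. If $Z\ne0$, one can take the boost in the plane of $U^+$ and $Z^-$ whose angle $\tau$ satisfies $\tanh\tau=|Z|/|U|$. By Lemma \ref{l:split} the $A$-deformation has canonical section $c$, which now takes values in its positive subbundle. So it is BHE, and the soliton is its $(-A)$-deformation.
\end{proof}

\subsection{Generalized K\"ahler-Ricci solitons}

The map $Y+\alpha\mapsto Y-\alpha$ exchanges $C_+$ with $C_-$ and $H$ with $-H$. It preserves brackets and reverses the pairing. So everything above applies to the $\N^-$-parallel complex structure $I$, viewed as acting on $C_-$. Its canonical section is $c^I_s=X_I-\alpha_s^I$. Also $2\N^-X_I=\rho_I$, and \eqref{e:charge} holds with the opposite sign. The constant $t$ is the same for $I$ and $J$.

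\begin{lemma}\label{l:GK}
The fields $X_I$ and $X_J$ commute and preserve $g,I,J,f$. Moreover,
\[
\alpha^J(X_I)-\kappa^J(X_I)=\alpha^I(X_J)-\kappa^I(X_J).
\]
\end{lemma}

\begin{proof}
The first claim is in \cite[Proposition 2.6]{ABSU}, and we include a short argument. We have $\rho_J(Y,Z)=\sum_jR^+(Y,Z,Je_j,e_j)$. By the pair symmetry \eqref{e:pair} and $\N^-I=0$, the form $\rho_J=2\N^+X_J$ has type $(1,1)$ for $I$. So $X_J$ preserves $I$. As it also preserves $g$ and $f$, it commutes with $X_I$. The same argument applies to $X_I$.

By \eqref{e:kappa}, the two sides of the identity are $g(X_I,X_J)+\frac12\Lambda_J\rho_I$ and $g(X_I,X_J)+\frac12\Lambda_I\rho_J$. They agree, again by pair symmetry.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:GK}]
(1) On $\til M=P_J\times_MP_I$ let $\del_J,\del_I$ be the fundamental fields. Using the natural lifts, put
\[
k_J=\til X_J+\bal^J,\qquad k_I=\til X_I-\bal^I,\qquad W=\spn\{\del_J,\del_I,k_J,k_I\}.
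\]
Then $[W,W]=0$. By \eqref{e:liftY} and Lemma \ref{l:GK} we have $\IP{k_J,k_I}=0$. The nonzero pairings are
\[
\IP{k_J,k_J}=-t,\quad\IP{k_J,\del_J}=\tfrac12,\quad\IP{k_I,k_I}=t,\quad\IP{k_I,\del_I}=-\tfrac12 .
\]
Pull back $J$ and $I$ to $W^\perp$. Both tautological sections are preserved by $k_J$ and $k_I$. Arguing as for Theorem \ref{t:lift}, the two canonical sections are
\[
\til c^J=k_J+2t\,\del_J,\qquad\til c^I=k_I+2t\,\del_I .
\]
The four sections $\til c^J,k_I,\til c^I,k_J$ are orthogonal, with squared norms $t,t,-t,-t$. Choose $W_+=\spn\{\til c^J,k_I\}$ and $W_-=\spn\{\til c^I,k_J\}$, each with an orthogonal complex structure. The resulting generalized K\"ahler structure has $\rho_I=\rho_J=0$, and it reduces to $M$.

(2) The condition is clearly necessary. If it holds, Proposition \ref{p:chiral} gives $c^J=U_1^++Z_1^-$ and $c^I=U_2^++Z_2^-$, with $U_a$ parallel for $\N^+$ and $Z_a$ parallel for $\N^-$. Their squared norms are $t$ and $-t$.

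Each $U_a$ preserves $I$, each $Z_a$ preserves $J$, and $U_a+Z_a$ preserves both. So all four fields preserve $I$ and $J$, and therefore commute with $X_I$ and $X_J$. Since $[U_a,Z_b]=0$, they commute with each other. Thus $W=\spn\{U_a,JU_a\}\oplus\spn\{Z_a,IZ_a\}$ is admissible.

By \eqref{e:charge}, $\kappa^J(X_I)=2\IP{c^J,c^I}=-\kappa^I(X_J)$. Lemma \ref{l:GK} then gives
\[
2\IP{c^J,c^I}=\alpha^J(X_I)-\alpha^I(X_J)=\kappa^J(X_I)-\kappa^I(X_J)=4\IP{c^J,c^I}.
\]
So $c^J\perp c^I$, and some maximal positive subspace $e^AW_+$ contains $c^J$ and is orthogonal to $c^I$. The corresponding $A$-deformation has $\rho_I=\rho_J=0$.
\end{proof}

\subsection{Examples}

On a compact Lie group with a bi-invariant metric, choose the sign of $H$ so that left-invariant fields are $\N^+$-parallel. Right-invariant fields are then $\N^-$-parallel. In even dimensions, compatible left- and right-invariant complex structures $J$ and $I$ give a generalized K\"ahler structure with $\rho_I=\rho_J=0$.

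\begin{ex}
Let the group be simply connected, with $I$ and $J$ the Samelson structures of a maximal torus. The left- and right-invariant fields generated by this torus form an admissible space $W$. It contains $c=X^+$, because $X$ is left-invariant and commutes with $W$. Every $A$-deformation is a GKRS. Writing $c=U^++Z^-$ in the deformed structure, we get $\rho_J=2dZ^\flat$. Since $Z$ has constant length and $b_1=0$, this vanishes only if $c\in e^AW_+$. So for generic $A$ the soliton is not BHE. Pluriclosed deformations of Samelson structures are also studied by Barbaro \cite{Bar}.
\end{ex}

\begin{ex}\label{ex:c1}
Let $\til M=(SU(2)\times S^1)^2$, with isometric factors. On the $j$th factor let $L_j$ and $R_j$ be unit left- and right-invariant Hopf fields, and let $\del_j$ be the unit field of the circle. Choose $JL_j=\del_j$, $IR_2=\del_1$ and $IR_1=\del_2$. Then $W=\spn\{L_1,\del_1\}\oplus\spn\{R_2,\del_1\}$ is admissible. The null plane spanned by $L_1^++R_2^-$ and $\del_1^++\del_1^-$ generates a free action. The reduction is a GKRS on
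\[
M=\big((S^3\times S^3)/S^1\big)\times S^1\cong S^2\times S^3\times S^1 .
\]
The pullback of $K_M^{-1}$ is trivialized by a left-invariant section, which has nonzero weight under $L_1+R_2$. So $c_1(M,J)$ is a nonzero multiple of the Euler class of $S^3\times S^3\to S^2\times S^3$, and does not vanish. Backgrounds of this coset type appear in \cite{PZT,PR}.
\end{ex}

\section{Solitons in complex dimension three}\label{s:three}

In this section $M$ is a compact non-K\"ahler steady soliton, so that $t>0$. We first prove Corollary \ref{c:top}. We then show that invariant classes in $H^{0,1}(M)$ have parallel representatives. These two facts hold in all dimensions, and in dimension three they combine to give Theorem \ref{t:three}.

\subsection{Characteristic numbers}

Let $\mathbb T$ be the closure of the flow of $X$, a compact torus of holomorphic isometries. We use the rigidity of the $\chi_y$-genus \cite{Kos}: the character of $\mathbb T$ on $\sum_{p,q}(-1)^qy^pH^{p,q}(M)$ is constant, and equal to $\chi_y(M)$. The argument below is in the spirit of Hattori's vanishing theorem \cite{Hat}.

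\begin{proof}[\bf Proof of Corollary \ref{c:top}]
By \eqref{e:X}, the form $-\iota_XH$ represents $2\pi c_1$. Let $\beta$ be a Chern-Weil form of $\N^+$ of degree $2n-2$. As $X$ preserves $\N^+$, the form $\iota_X\beta$ is exact \cite{Bott}. Since $H\wedge\beta=0$ for degree reasons,
\[
\int_M\iota_XH\wedge\beta=\int_MH\wedge\iota_X\beta=0 .
\]
So every Chern number containing $c_1$ vanishes.

Next suppose that $\Omega$ is a nonzero holomorphic section of $K_M^m$, with $m\ge1$. Away from its zeros, $\rho^C=\frac1mdd^c\log|\Omega|$. By Lemma \ref{l:X} and Proposition \ref{p:t},
\[
\Lambda\,dd^c\big(\tfrac1m\log|\Omega|+f\big)=-2\Lambda\N^-X=2|X|^2+2t>0 .
\]
This is impossible at a maximum point, so the plurigenera vanish.

Finally let $F$ run over the components of the zero set of $X$, so that $\chi(M)=\sum_F\chi(F)$. Let $\ii w_k$ be the eigenvalues of $L_X$ on the normal bundle of $F$. Proposition \ref{p:t} gives $\sum_kw_k=t$ on every $F$. For small $\tau\ne0$, the holomorphic Lefschetz formula \cite{AS} and rigidity give
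\[
\chi_y(M)=\sum_F\int_F\prod_jx_j\Big(1+\frac{1+y}{e^{x_j}-1}\Big)\prod_k\Big(1+\frac{1+y}{e^{\nu_k+\ii\tau w_k}-1}\Big),
\]
where $x_j$ and $\nu_k$ are the Chern roots of the tangent and normal bundles of $F$. Differentiating at $y=-1$ shows that
\[
\sum_F\chi(F)\sum_k\frac1{e^{\ii\tau w_k}-1}
\]
does not depend on $\tau$. The coefficient of $\tau$ in its Laurent expansion is $\frac{\ii}{12}\,t\,\chi(M)$. Hence $\chi(M)=0$.
\end{proof}

\subsection{Parallel vector fields}

The next result adapts a vanishing theorem of Alexandrov and Ivanov \cite{AI} to solitons. Invariance under $X$ replaces their sign condition on $\rho$.

\begin{prop}\label{p:parallel}
If $H^{0,1}(M)$ contains a nonzero $\mathbb T$-invariant class, then $M$ has a nonzero $\N^+$-parallel holomorphic vector field.
\end{prop}

\begin{proof}
Take the $\bar\del$-harmonic representative for the inner product defined by $g$ and $\mu$. It is $\mathbb T$-invariant. Let $Y^\flat$ be its real part. Then $Y\ne0$, $L_XY=0$ and $\divg_\mu Y=\divg_\mu JY=0$. Moreover $\Phi=dY^\flat$ has type $(1,1)$.

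By \eqref{e:basic}, $(\N^-Y)^T=\N^+Y-\Phi$. Let $\{v_a\}$ be a real orthonormal frame. Lemma \ref{l:bochner} and an integration by parts give
\begin{equation}\label{e:ibp}
\int_M|\N^+Y|^2\mu=\int_M(\N^+Y,\Phi)\,\mu=-\int_M\Big(\sum_a(\N^+_{v_a}\Phi)(v_a,Y)-\Phi(\N f,Y)\Big)\mu .
\end{equation}

Let $T$ be the torsion of $\N^+$. The equation $d\Phi=0$ says that the cyclic sum of $(\N^+_{Y_1}\Phi)(Y_2,Y_3)+\Phi(T(Y_1,Y_2),Y_3)$ vanishes. Evaluate it on $(v_a,Jv_a,-JY)$ and sum over $a$. We have $\frac12\sum_aT(v_a,Jv_a)=-J\theta^\sharp$. The other two torsion terms vanish, since $\Phi(\cdot,J\cdot)$ is symmetric and $H$ is skew. The result is
\[
\sum_a(\N^+_{v_a}\Phi)(v_a,Y)=\Phi(\theta^\sharp,Y)-(JY)(\Lambda\Phi).
\]
Substitute this in \eqref{e:ibp}, and use $\divg_\mu JY=0$ and the type of $\Phi$. We obtain
\[
\int_M|\N^+Y|^2\mu=-2\int_M\Phi(X,JY)\,\mu=-2\int_M\Big(g(L_XY,JY)-(JY)\big(g(X,Y)\big)\Big)\mu=0 .
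\]
So $\N^+Y=0$. Then $\N^-Y=\Phi$ has type $(1,1)$, and $Y$ is holomorphic.
\end{proof}

\subsection{Reduction to a scalar equation}

\begin{proof}[\bf Proof of Theorem \ref{t:three}]
By Corollary \ref{c:top} we have $c_1^3=c_1c_2=c_3=0$, and $H^{0,3}(M)=0$ by Serre duality. The Todd genus $c_1c_2/24$ vanishes. By rigidity, the character of $\mathbb T$ on $\C-H^{0,1}+H^{0,2}$ is therefore zero. So $H^{0,1}(M)$ contains a nonzero invariant class. Proposition \ref{p:parallel} gives a $\N^+$-parallel holomorphic field $U$, which commutes with $X$. We normalize $|U|^2=t$.

We return to $\til M$ and the notation in the proof of Theorem \ref{t:lift}. Let $u_1,u_2$ be the invariant sections of $E_0$ with $q(u_1)=U^+$ and $q(u_2)=(JU)^+$. They commute with $W$, since $U$ and $JU$ commute with $X$. So they preserve $E_0$, and under $q$ they act as $L_U$ and $L_{JU}$. Hence they commute with each other and preserve the horizontal data. This gives an admissible space
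\[
W'=\spn\{\til c,z_+,u_1,u_2\}\oplus\spn\{k,z_-\}.
\]
The six generators are orthogonal, with squared norms $\pm t$.

Change the complex structure on $W'_+$ so that $Jz_+=u_1$ and $J\til c=-u_2$. By Lemma \ref{l:split} the new structure is pluriclosed, with the same canonical section $\til c$. For this structure $W''=\spn\{z_+,u_1\}\oplus\spn\{k,z_-\}$ is admissible, and it contains the null plane
\[
N'=\spn\{k+z_+,\ z_-+u_1\}.
\]
The vector parts of these two sections are $\til X+\sqrt t\,\del_\psi$ and $\pi(u_1)+\sqrt t\,\del_\psi$. Both $\til X$ and $\pi(u_1)$ are tangent to $P$, so the vector parts are dependent only where $\til X=\pi(u_1)$. Since $\pi(u_1)$ has no zeros, we can avoid this at any given point by replacing $U$ with $-U$ if necessary. Let $M'$ be the local reduction by $N'$ near that point. It is T-dual to $M$.

Since $\til c\perp W''$, equation \eqref{e:charge} shows that the tautological section is invariant under $N'$. So it descends to a unit section $s'$ of $K_{M'}^{-1}$. By Lemma \ref{l:reduce}, $M'$ is a soliton and $c_{s'}$ is the image of $\til c$. This image lies in the positive subbundle. Hence $M'$ is BHE, and its field $X'$ is Bismut-parallel with $|X'|^2=t$. Both $X'$ and $JX'$ preserve the potential $f'$, because $\til c$ and $u_2$ preserve $\til\mu$.

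After scaling to $t=\frac14$, these are the hypotheses of the local symmetry reduction in \cite[\S2]{ABLS}. It shows that the geometry transverse to $\spn\{X',JX'\}$ is conformal to a K\"ahler surface satisfying \eqref{e:PDE}, and that $M'$ is recovered from this surface.
\end{proof}

\end{document}
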